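\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\V}{\mathcal{V}}

\title[On harmonic maps from $\R^n$ to hyperbolic space]{On harmonic maps from\\ Euclidean space to hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We describe harmonic maps of polynomial growth from $\R^n$ to hyperbolic space, or to any Hadamard manifold of pinched negative curvature, in terms of harmonic maps from $\R^n$ to a tree with one vertex. Every homogeneous harmonic map to such a tree, with any choice of distinct ideal points for its ends, is the asymptotic model of a harmonic map. When the order of growth is not an integer, we obtain a bijection between the two classes of maps. We also prove an existence theorem for symmetric spaces of higher rank.
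\end{abstract}

\maketitle

\section{Introduction}

A harmonic map of polynomial growth between Euclidean spaces is given by harmonic polynomials. For a negatively curved target, such maps are well understood when the domain is the plane. The following theorem of Gupta and Sau \cite{GuptaSau} extends the one of Han, Tam, Treibergs and Wan \cite{HTTW} for $\HH^2$; see also \cite{Gupta, LLX} for punctured surfaces.

\begin{thm}[Gupta--Sau]\label{gs}
Every twisted ideal polygon in $\HH^3$ is the limit at infinity of a harmonic map $\C\to\HH^3$ with polynomial Hopf differential. Suitably normalized, the map is determined by the polygon and the principal part of that differential.
\end{thm}

For $n\geq 3$, Li and Wang \cite{LiWang} proved that a harmonic map of polynomial growth from $\R^n$ to hyperbolic space takes values in the convex hull of finitely many ideal points. We know of no general existence or classification theorem for these maps. The planar results depend on the Hopf differential, which has no counterpart in higher dimensions.

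This article supplies such theorems for every $n\geq2$. The target $Y$ may be any \emph{pinched Hadamard manifold}, that is, a complete simply connected manifold with sectional curvatures in some interval $[-b^2,-1]$.

In place of the Hopf differential we use a harmonic map, in the sense of Gromov and Schoen \cite{GS}, to the \emph{star} $T_k$. This is the tree made of $k\geq2$ half-lines, its \emph{legs}, joined at a vertex $0$. Fix $o\in Y$ and distinct points $\xi_1,\dots,\xi_k\in\partial_\infty Y$, and let
\[
f:T_k\to Y
\]
send the $i$-th leg isometrically onto the ray from $o$ to $\xi_i$. We call two maps $u,w$ on $\R^n$ \emph{asymptotic} if $d(u(x),w(x))=O(|x|^\epsilon)$ as $x\to\infty$, for every $\epsilon>0$. The \emph{limit set} of $u$ is the set of ideal points in the closure of its image.

\begin{thm}\label{main0}
Let $v$ be a homogeneous harmonic map from $\R^n$ onto $T_k$. For any $k$ distinct ideal points of a pinched Hadamard manifold $Y$, there is a harmonic map $u:\R^n\to Y$ asymptotic to $f\circ v$. Its limit set consists of these points, and its image lies in their convex hull.
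\end{thm}

For $n=2$ one can take $|v|=|\mathrm{Re}\,z^{k/2}|$, and this gives the maps of a polygon. For $n=3$ there are, among others, the models with the symmetry of a Platonic solid that appear in the work of Taubes and Wu \cite{TW}.

Conversely, a non-constant harmonic map of polynomial growth, to $Y$ or to a star, has an \emph{order} $\alpha\geq1$. Its rescalings subconverge to homogeneous harmonic maps of degree $\alpha$ onto a star, its \emph{tangent maps} at infinity (Proposition \ref{tangent}). A tangent map is \emph{orientable} if its distance from the vertex is the absolute value of a harmonic polynomial. We call the original map \emph{admissible} if it has only one tangent map, or if none of its tangent maps is orientable. Homogeneous maps are admissible, and so are all maps of non-integer order. Theorem \ref{main0} is thus a case of the following.

\begin{thm}\label{main}
Let $Y$ be a pinched Hadamard manifold and let $\xi_1,\dots,\xi_k\in\partial_\infty Y$ be distinct.
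\begin{itemize}
\item[(i)] For every admissible harmonic map $v$ from $\R^n$ onto $T_k$, there is a harmonic map $u:\R^n\to Y$ asymptotic to $f\circ v$. It is admissible and has limit set $\{\xi_1,\dots,\xi_k\}$.
\item[(ii)] Every admissible harmonic map $u:\R^n\to Y$ with this limit set arises in this way.
\item[(iii)] If no tangent map is orientable, then each of $u$ and $v$ determines the other.
\end{itemize}
In particular, for $\alpha\notin\mathbb{Z}$, the harmonic maps $\R^n\to Y$ of order $\alpha$ with limit set $\{\xi_1,\dots,\xi_k\}$ are in bijection with the harmonic maps of order $\alpha$ from $\R^n$ onto $T_k$.
\end{thm}

At non-integer orders, therefore, the set of solutions depends neither on the position of the ideal points, nor on the metric or the dimension of $Y$. Here are some further consequences.

\begin{cor}\label{cor}
Let $Y$ be a pinched Hadamard manifold.
\begin{itemize}
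\item[(a)] There is a harmonic map $\R^n\to Y$ of order $\alpha$ with exactly $k$ limit points if and only if there is a homogeneous harmonic map of degree $\alpha$ from $\R^n$ onto $T_k$.
\item[(b)] Let $\Pi\subset\HH^n$ be a convex ideal $n$-polytope with the combinatorial type of a regular polytope, for instance any ideal simplex. Then there is a proper harmonic map of polynomial growth and topological degree $\pm1$ from $\R^n$ onto the interior of $\Pi$.
\item[(c)] A harmonic map $u:\R^n\to Y$ with $d(u(x),o)=O(|x|^{3/2})$ depends, after a rotation, on at most two variables.
\end{itemize}
\end{cor}

Gupta and Sau also ask for analogues of their theorem in higher rank. For a symmetric space $Y$ of non-compact type, the star is replaced by the Euclidean cone $\mathcal{C}$ over the Tits boundary, and $f:\mathcal{C}\to Y$ again sends rays to rays from $o$.

\begin{thm}\label{higher}
Let $Y$ be a symmetric space of non-compact type, and let $v:\R^n\to\mathcal{C}$ be a tame homogeneous map (Definition \ref{tame}). Then $f\circ v$ is asymptotic to a harmonic map. In particular, for every closed local geodesic $c:S^1\to\partial_\infty Y$ of the Tits metric that meets an open chamber, there is a harmonic map $u:\C\to Y$ of polynomial growth with $u(re^{i\theta})\to c(\theta)$ as $r\to\infty$.
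\end{thm}

For $n=2$, existence results of this kind belong to wild non-abelian Hodge theory \cite{Sabbah, BB}. Our proof uses no holomorphic structure, and is the same in every dimension.

\medskip

That harmonic maps to hyperbolic space degenerate to harmonic maps to trees is well known \cite{Wolf, KS2, DDW}; our task is to reverse the degeneration. For an elliptic system modelling phase separation, which has the same limits, this was done for certain symmetric models in \cite{BTWW, SZ}. We assume no symmetry.

The proof has two steps. First, $f\circ v$ lies at bounded distance from a harmonic map on every ball that avoids a set of codimension two. We deduce that the solution of the Dirichlet problem on a ball of radius $R$ is within $R^{o(1)}$ of $f\circ v$. Second, we carry this estimate down to bounded scales. The normalized error converges to a harmonic section of a flat bundle. If the bundle has no parallel section, the error decays from each scale to the next. Otherwise we cancel the parallel part by varying the boundary values, using a degree argument.

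The classification is incomplete in one respect: at integer orders we need admissibility. A positive answer to the following would remove that hypothesis.

\medskip

\textbf{\textit{Question.}} Does a harmonic map of polynomial growth on $\R^n$, $n\geq3$, have only one tangent map at infinity?

\section{Preliminaries}

From now on $Y$ is a pinched Hadamard manifold, a star, or a symmetric space of non-compact type. It has a basepoint $o$, which for a star is the vertex. We write $B_R=B(0,R)\subset\R^n$, and $|t|=d(t,0)$ for $t\in T_k$.

\subsection{Harmonic maps and subharmonic functions}

Harmonic maps to $Y$ are the local minimizers of energy. We use the following facts; see \cite[\S\S2--5]{GS}, \cite{KS1} and \cite{Serb}.

\begin{itemize}
\item[(H1)] If $u,u'$ are harmonic and $K\subset Y$ is closed and convex, then $d(u,u')$ and $d(u,K)$ are subharmonic.
\item[(H2)] The Dirichlet problem on a ball with Lipschitz boundary values has a solution that is continuous up to the boundary.
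\item[(H3)] A harmonic map on $B(x,r)$ has Lipschitz constant at most $C_nr^{-1}\sup d(u,o)$ on $B(x,r/2)$. A locally bounded sequence of harmonic maps subconverges to a harmonic map.
\item[(H4)] If $u\not\equiv o$ is harmonic on $\R^n$, then the \emph{amplitude} and the \emph{frequency},
\[
\Lambda(x,r)=\Big(\frac{1}{|\partial B_r|}\int_{\partial B(x,r)}d(u,o)^2\Big)^{1/2},\qquad
N(x,r)=\frac{r\int_{B(x,r)}|du|^2}{\int_{\partial B(x,r)}d(u,o)^2},
\]
are non-decreasing in $r$. Moreover $\Lambda>0$ and $r\,\partial_r\log\Lambda\geq N$.
\end{itemize}

Suppose that $u$ has \emph{polynomial growth}, say $d(u(x),o)=O(|x|^a)$. Then (H4) gives $N(x,r)\leq a$ for all $x$ and $r$. Integrating along radii, the Cauchy--Schwarz inequality gives $\Lambda(x,r)-\Lambda(x,\theta r)\leq C_n\sqrt{(1-\theta)a}\,\Lambda(x,r)$ for $\frac12\leq\theta\leq1$. Taking $\theta$ close to $1$ and iterating, we get
\begin{equation}\label{doubling}
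\Lambda(x,2r)\leq C(n,a)\,\Lambda(x,r)\qquad\text{for all }x,r.
\end{equation}

We also need some classical potential theory. By the mean value inequality, a subharmonic function $\psi\geq0$ satisfies
\begin{equation}\label{mean}
\sup_{B_{R/2}}\psi\leq 2^n\,\frac{|\{\psi>0\}\cap B_R|}{|B_R|}\,\sup_{B_R}\psi .
\end{equation}
The averages over $B_R$ of a bounded subharmonic function on $\R^n$ tend to its supremum. A closed set of zero $\mathcal{H}^{n-1}$-measure does not disconnect a ball, and is removable for locally Lipschitz harmonic or subharmonic functions. A closed set of locally finite $\mathcal{H}^{n-2}$-measure is removable for bounded ones.

\subsection{Harmonic maps to a star}\label{stars}

For a harmonic map $v:\R^n\to T_k$ that is not identically $0$, let
\[
S(v)=\{x: v(x)=0,\ N(x,0^+)>1\}.
\]
The next statement is contained in \cite[\S3 and \S6]{GS}.

\begin{thm}[Gromov--Schoen]\label{reg}
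The set $S(v)$ is closed and has Hausdorff dimension at most $n-2$. Near any other point, $v$ is a harmonic function with values in the union of two legs, and its gradient is non-zero where $v=0$. If $v(x)=0$, then $N(x,\cdot)\geq1$. If $N(x,\cdot)\equiv\alpha>0$, then $v$ is homogeneous of degree $\alpha$ about $x$; for $\alpha=1$ it is an affine function with values in the union of two legs.
\end{thm}

Thus, off $S(v)$, we have locally $|v|=|p|$ for a harmonic function $p$ that is unique up to sign. Suppose $v$ is homogeneous and the sign can be chosen consistently off $S(v)\cup\{0\}$. Then $p$ extends by zero to a locally Lipschitz function, hence to a homogeneous harmonic polynomial. So $v$ is orientable. For an orientable map $S(v)$ is algebraic, and therefore has locally finite $\mathcal{H}^{n-2}$-measure.

\subsubsection*{An example}
Let $\Pi_0\subset\R^n$ be a regular polytope centered at $0$, and let $\Gamma_i$ be the convex cone of points nearest to its $i$-th vertex. These cones are congruent. On each take the positive homogeneous harmonic function vanishing on the boundary, with a common normalization. Let $v$ be given on $\Gamma_i$ by this function, with values in the $i$-th leg.

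Two cones that share a wall are mirror images in it, so $v$ is harmonic off the faces of codimension two. If $v'$ solves the Dirichlet problem for $v$ on a ball, then $d(v,v')$ is subharmonic off those faces, hence everywhere, and so vanishes. Thus $v$ is harmonic. The argument also permits non-adjacent cones to be sent to the same leg. For $n=2$, this accounts for twisted polygons with repeated vertices.

\subsection{Harmonic maps close to a flat}

For a symmetric space $Y=G/K$, let $\fa$ be a Cartan subspace and $W$ its Weyl group. A \emph{flat} is a map $F:\fa\to Y$ of the form $X\mapsto\gamma\exp(X)o$ with $\gamma\in G$. We write $X^+$ for the point of $WX$ in the closed positive chamber $\fa^+$, and $\kappa:Y\to\fa^+$ for the vector-valued distance from $o$.

For a pinched Hadamard manifold or a star, put $\fa=\R$, $W=\{\pm1\}$, $X^+=|X|$ and $\kappa=d(o,\cdot)$. The only wall is then $\{0\}$, and a flat is a complete unit-speed geodesic. In all cases $\kappa$ is $1$-Lipschitz, and
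\begin{equation}\label{kappa}
|\kappa(F(X))-X^+|\leq d(o,F(0)).
\end{equation}
A vector is \emph{regular} if it lies in no wall. A harmonic map from a ball to $\fa$ is \emph{non-degenerate} if its image lies in no translate of a wall. Let $\pi_F:Y\to\fa$ be the nearest-point projection to $F$; it is $1$-Lipschitz.

\begin{lem}\label{near}
Let $u$ be harmonic on a ball $B$ and continuous on its closure, with $d(u,F)\leq\delta$. Then $d(u,F\circ q)\leq\delta$ for some harmonic $q:B\to\fa$.
\end{lem}

\begin{proof}
Let $q$ be the harmonic extension of $\pi_F\circ u|_{\partial B}$, and apply (H1).
\end{proof}

\begin{lem}\label{flat}
Let $p_j:B\to\fa$ be harmonic maps such that $p_j/\Lambda_j$ converges locally uniformly to a non-degenerate map $p$. Let $u_j:B\to Y$ be harmonic with $d(u_j,F\circ p_j)\leq M_j$, where $M_j\geq1$ and $M_j/\Lambda_j\to0$. Then $d(u_j,F)/M_j\to0$, and $(\pi_Fu_j-p_j)/M_j$ subconverges to a harmonic map $B\to\fa$. Both limits are locally uniform.
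\end{lem}

\begin{proof}
We first note that $\pi_F$ strictly contracts regular directions. Precisely, given $\delta>0$ and a compact set of regular directions, there is $c>0$ such that
\begin{equation}\label{contract}
|X|\geq(1+c)\,|d\pi_F(X)|
\end{equation}
whenever $X$ is a tangent vector at distance $t\geq\delta$ from $F$ and $d\pi_F(X)$ has one of these directions. In a star, $\pi_F$ is locally constant off $F$. In a manifold, $X=J(t)$ for a Jacobi field along the perpendicular to $F$, with $J(0)=d\pi_F(X)$ and $J'(0)\perp F$. The function $|J|$ is convex and non-decreasing. If the curvature is at most $-1$, then $|J(\delta)|\geq\cosh\delta\,|J(0)|$. In a symmetric space, $|J(\delta)|=|J(0)|$ would force $J(0)$ to commute with a unit normal of $F$. This is impossible for a regular vector, and \eqref{contract} follows by compactness.

Let $B'\Subset B$ be a ball. By (H3), $|du_j|\leq C\Lambda_j$ near $\overline{B'}$. Replace $u_j$ by $F\circ p_j$ on $B'$, and interpolate along geodesics on a surrounding shell of width $s$. Since $u_j$ minimizes energy,
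\[
\int_{B'}|du_j|^2\leq\int_{B'}|dp_j|^2+Cs(\Lambda_j+M_j/s)^2 .
\]
Hence $\limsup\Lambda_j^{-2}\int_{B'}|du_j|^2\leq\int_{B'}|dp|^2$. On the other hand, $\pi_Fu_j/\Lambda_j\to p$ uniformly on $B'$, and $\pi_F$ is $1$-Lipschitz. It follows that this convergence is strong in $W^{1,2}(B')$, and that for each unit vector $e$,
\[
\Lambda_j^{-2}\big(|\partial_eu_j|^2-|\partial_e(\pi_Fu_j)|^2\big)\to0\quad\text{in }L^1(B').
\]

Since $p$ is analytic and non-degenerate, we can choose $e$ so that $\partial_ep$ is regular almost everywhere. By \eqref{contract}, the measure of $\{d(u_j,F)\geq\delta\}\cap B'$ tends to $0$ for every $\delta>0$. As $d(u_j,F)$ is subharmonic and at most $M_j$, the first claim follows from the mean value inequality. By Lemma \ref{near}, the bounded maps $(\pi_Fu_j-p_j)/M_j$ are then within $o(1)$ of harmonic maps on $B'$. This gives the second claim.
\end{proof}

\subsection{Harmonic maps of polynomial growth}\label{poly}

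In this subsection $Y$ is a pinched Hadamard manifold or a star, and $u:\R^n\to Y$ is a non-constant harmonic map with $d(u(x),o)=O(|x|^a)$. By (H3), $u$ is unbounded.

The closed convex hull of a closed set $Z\subset\overline{Y}=Y\cup\partial_\infty Y$ lies within a distance $\lambda=\lambda(Y)$ of the union of the geodesics joining points of $Z$; see \cite[\S2.5]{Bowditch}. In particular, the hull has no ideal points outside $Z$. The next lemma is essentially due to Li and Wang \cite{LiWang}.

\begin{lem}\label{finite}
The limit set of $u$ is a finite set $\{\xi_1,\dots,\xi_k\}$ with $k\geq2$, and $u$ stays within distance $\lambda$ of the geodesics joining these points.
\end{lem}

\begin{proof}
Take distinct limit points $\xi_1,\dots,\xi_k$ and disjoint open neighborhoods $U_i$ of them in $\overline Y$. Let $\psi_i$ be the distance from $u$ to the convex hull of $\overline Y\setminus U_i$. These subharmonic functions are not identically zero, and the sets $\{\psi_i>0\}$ are disjoint. Multiplying the inequalities \eqref{mean}, we find that $\prod_i\sup_{B_R}\psi_i$ grows by a factor at least $(k/2^n)^k$ when $R$ doubles. Hence $k\leq2^{n+a}$.

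Let $Z$ be a closed neighborhood of the limit set in $\overline Y$, and let $\psi$ be the distance from $u$ to the convex hull of $Z$. On $\{\psi>0\}$ we have $d(u,o)\leq C$, so $\psi$ is bounded. If $\psi\not\equiv0$, then $\{\psi>0\}$ has density one at infinity. The subharmonic function $(d(u,o)-C)_+$ is then supported on a set of density zero. By \eqref{mean} it grows faster than any power, a contradiction. So $\psi\equiv0$. Shrinking $Z$ gives the distance bound, and shows that $k\geq2$.
\end{proof}

Let $P$ be a closed metric neighborhood of the convex hull of $\{\xi_1,\dots,\xi_k\}$ that contains $o$ and the image of $u$. It is convex, and lies within bounded distance of $f(T_k)$. For a large constant $C_0$, define
\[
g:P\to T_k
\]
by sending $y$ to the point at distance $(d(o,y)-C_0)_+$ from $0$, on the leg corresponding to the nearest ray. The maps $f$ and $g$ are $1$-Lipschitz and, up to bounded errors, mutually inverse. When $Y=T_k$ we take both to be the identity.

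\begin{lem}\label{compact}
If $\Lambda_j=\Lambda(x_j,r_j)\to\infty$, then the maps $x\mapsto g(u(x_j+r_jx))/\Lambda_j$ subconverge locally uniformly to a harmonic map $v:\R^n\to T_k$ with $v\not\equiv0$. The frequencies of $u(x_j+r_j\,\cdot)$ converge to those of $v$.
\end{lem}

\begin{proof}
This is standard, cf.\ \cite{KS2}. By \eqref{doubling}, (H1) and (H3), the maps $u_j=u(x_j+r_j\,\cdot)$ are locally $C\Lambda_j$-Lipschitz. So there is a limit $v$, and its amplitude on the unit sphere is $1$. Given a Lipschitz competitor $v'$ for $v$ on a ball, splice $f(\Lambda_jv')$ into $u_j$ as in the proof of Lemma \ref{flat}. The energies on that ball then satisfy
\[
\int|dv|^2\leq\liminf\Lambda_j^{-2}\int|du_j|^2\leq\limsup\Lambda_j^{-2}\int|du_j|^2\leq\int|dv'|^2 .
\]
Hence $v$ is harmonic. Taking $v'=v$ gives convergence of the energies.
\end{proof}

A \emph{tangent map} of $u$ is such a limit with $x_j=0$ and $r_j\to\infty$. The \emph{order} of $u$ is $\alpha=\lim_{R\to\infty}N(0,R)$. We abbreviate $\Lambda(R)=\Lambda(0,R)$.

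\begin{prop}\label{tangent}
Every tangent map of $u$ is homogeneous of degree $\alpha\geq1$ and is onto $T_k$. Moreover $\Lambda(R)=R^{\alpha+o(1)}$, and the image of $u$ lies in the convex hull of its limit set.
\end{prop}

\begin{proof}
A tangent map has constant frequency $\alpha$ about $0$, so it is homogeneous and $\alpha\geq1$. Consequently $\Lambda(2R)/\Lambda(R)\to2^\alpha$, which gives the growth of $\Lambda$.

The function $\psi_i$ in the proof of Lemma \ref{finite} differs by a bounded amount from the coordinate of $g\circ u$ along the $i$-th leg, and $d(u,o)\leq\psi_i+C$ where $\psi_i>0$. Put $q(R)=\sup_{B_R}\psi_i/\Lambda(R)$. Tangent maps vanish only on null sets. By Lemma \ref{compact}, the set $\{d(u,o)\leq2\delta\Lambda(R)\}$ therefore fills an arbitrarily small fraction of $B_R$, once $\delta$ is small and $R$ is large. By \eqref{doubling} and \eqref{mean}, there are $\delta$ and $R_0$ such that
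\[
R\geq R_0\ \text{ and }\ q(R)\leq\delta\quad\Longrightarrow\quad q(R/2)\leq q(R)/2 .
\]
If $q(R_j)\to0$ for some $R_j\to\infty$, iteration gives $\psi_i\equiv0$, which is false. So every tangent map enters the $i$-th leg, and by homogeneity covers it.

Finally, let $v$ be a tangent map along $R_j$. Near a point where $v\neq0$, the maps $u(R_j\,\cdot)$ stay at bounded distance from a geodesic $F$ joining two limit points. By Lemmas \ref{near} and \ref{flat}, their distance to $F$ tends to $0$. So the distance from $u$ to the convex hull is a bounded subharmonic function whose averages over $B_{R_j}$ tend to $0$. Hence it vanishes.
\end{proof}

\noindent\textit{Remarks.} (i) Suppose $u$ is asymptotic to $f\circ v$, where $v$ is a harmonic map of polynomial growth onto a star, and $f$ is defined by any distinct ideal points. By the proposition, each limit point of either map is approached along a sequence $x_j$ whose images are at distance at least $|x_j|^{1/2}$ from $o$. So the two maps have the same limit set. It follows that $u$ and $v$ have the same order and the same tangent maps.

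(ii) For $n=2$, the Hopf differential of a tangent map is the normalized leading term of that of $u$. This leaves finitely many possibilities, and the set of tangent maps is connected. So for $n=2$ every $u$ is admissible.

\section{Proof of the existence theorems}

In \S3.1 we list the properties of an approximate solution that we need, and in \S3.2 we verify them for our examples. In \S3.3 we estimate solutions of the Dirichlet problem, and in \S3.4 we linearize the error. We pass to the limit in \S3.5 and \S3.6.

\subsection{Model maps}

A \emph{profile} is a pair $(S,\nu)$ as follows. The set $S\subset\R^n$ is a closed cone containing $0$, of Hausdorff dimension at most $n-2$. The map $\nu:\R^n\setminus S\to\fa^+$ is homogeneous, and is locally of the form $p^+$ with $p$ harmonic and non-degenerate.

By analyticity, $\nu$ is regular on a dense open set, and two local choices of $p$ differ by a unique element of $W$. These elements are the transition maps of a flat orthogonal bundle $\V$ over $\R^n\setminus S$ with fibre $\fa$. Where $\nu$ is regular, we trivialize $\V$ by choosing $p=\nu$.

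For a map $w:\R^n\to Y$ and $C\geq1$, let $r_C(x)$ be the supremum of the radii $r$ such that $w|_{B(x,r)}$ is within distance $C$ of a harmonic map. This function is $1$-Lipschitz, or identically infinite.

\begin{defn}[Model map]\label{model}
A locally Lipschitz map $w:\R^n\to Y$ is a \emph{model map} if the following hold.
\begin{itemize}
\item[(M1)] Its Lipschitz constant on $B_R$ grows at most polynomially in $R$.
\item[(M2)] For each $\eta\in(0,1)$ there is $C$ such that, for all $y$ and all $0<\tau\leq t$,
\[
|\{r_C<\tau\}\cap B(y,t)|\leq C\,t^n(\tau/t)^{2-\eta}.
\]
\item[(M3)] Every sequence of radii tending to infinity has a subsequence $R_j$, a profile $(S,\nu)$ and numbers $\Lambda_j$, with $\Lambda_j/\sqrt{R_j}\to\infty$, that have the following property. About each point outside $S$ there is a ball $B$, with a flat $F$ and harmonic maps $p_j:B\to\fa$, such that
\[
\sup_j\,\sup_{x\in B}d\big(w(R_jx),F(p_j(x))\big)<\infty,\qquad p_j/\Lambda_j\to p\ \text{ uniformly},\qquad p^+=\nu .
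\]
We call $B$ a \emph{chart}.
\end{itemize}
\end{defn}

\begin{thm}\label{exist}
A model map is asymptotic to a harmonic map, provided one of the following holds.
\begin{itemize}
\item[(A)] The profile in {\rm(M3)} can always be chosen so that $\V$ has no non-zero parallel section.
\item[(B)] One profile $(S,\nu)$ serves for all sequences, and $S$ has locally finite $\mathcal{H}^{n-2}$-measure. Moreover, some ball $B_*$ about a unit vector $x_0$, on which $\nu$ is regular, is a chart for all sequences.
\end{itemize}
\end{thm}

\subsection{Construction of the model maps}

\subsubsection{Negatively curved targets}
Let each of $Y$ and $Y'$ be a pinched Hadamard manifold or a star. Let $\varphi:\R^n\to Y'$ be a non-constant harmonic map of polynomial growth with $k$ limit points, and let $g$ be its projection to $T_k$ from \S\ref{poly}. Define $f:T_k\to Y$ using any $k$ distinct ideal points. Our model is
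\[
w=f\circ g\circ\varphi .
\]
Allowing a star on either side lets us prove (i) and (ii) of Theorem \ref{main} together. Let $\mathcal{F}$ be the finite set of geodesics joining two limit points of $\varphi$.

\begin{lem}\label{clean}
Suppose the maps $\varphi_j=\varphi(x_j+r_j\,\cdot)$ have the limit $v$ as in Lemma \ref{compact}, and let $z\notin S(v)$. Then there are a ball $B$ about $z$ and $F\in\mathcal{F}$ such that $\sup_j\sup_Bd(\varphi_j,F)<\infty$.
\end{lem}

\begin{proof}
If $v(z)\neq0$, then any ball with closure in $\{v\neq0\}$ will do, since $g\circ\varphi_j$ eventually maps it into one leg. So let $v(z)=0$. Near $z$, the map $v$ crosses the vertex between two legs, say the first and second. Let $F$ join the corresponding limit points.

If the claim fails, then along a subsequence there are $z_j\to z$ with $d(\varphi_j(z_j),F)\to\infty$. We may assume that $g(\varphi_j(z_j))$ tends to infinity in the third leg. Let $y_j$ be a zero of $g\circ\varphi_j$ nearest to $z_j$, and let $s_j=|y_j-z_j|$. Then $s_j\to0$, and $g\circ\varphi_j$ maps $B(z_j,s_j)$ into the third leg. By subharmonicity, the amplitude of $\varphi_j$ at $(y_j,2s_j)$ tends to infinity.

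For $t\geq2s_j$, let $v_{j,t}$ be the map $x\mapsto g(\varphi_j(y_j+tx))$, divided by the amplitude of $\varphi_j$ at $(y_j,t)$. Choose $\tau_j\geq2s_j$ tending to $0$ so slowly that $v_{j,\tau_j}$ converges to a linear function with values in the first two legs.

For any $t_j\in[2s_j,\tau_j]$, Lemma \ref{compact} shows that $v_{j,t_j}$ subconverges to a harmonic map vanishing at $0$. By monotonicity, its frequency about $0$ is at most the frequency of $v$ at $(z,\sigma)$, for every $\sigma>0$. Hence it equals $1$, and the limit is linear by Theorem \ref{reg}.

So for large $j$ and all $t\in[2s_j,\tau_j]$, the map $v_{j,t}$ is close on $B_1$ to a normalized linear function with values in some pair of legs. By continuity in $t$, this is always the first pair. But $v_{j,2s_j}$ maps a ball of radius $\frac12$ in $B_1$ into the third leg, a contradiction.
\end{proof}

\begin{prop}\label{ismodel}
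Both $\varphi$ and $w=f\circ g\circ\varphi$ are model maps. Their profiles are the pairs $(S(v)\cup\{0\},|v|)$, where $v$ is a tangent map of $\varphi$. Condition {\rm(A)} holds if no tangent map is orientable. Condition {\rm(B)} holds if there is only one tangent map and it is orientable.
\end{prop}

\begin{proof}
Property (M1) follows from (H3). Up to bounded error, $f\circ g$ carries each $F\in\mathcal{F}$ to a parametrized geodesic of $Y$. So (M3) follows from Lemmas \ref{clean} and \ref{near} and Proposition \ref{tangent}. The claims about (A) and (B) follow from \S\ref{stars} and the first sentence of the previous proof.

Property (M2) is trivial for $\varphi$. For $w$ we use a covering argument of the kind familiar from quantitative stratification \cite{CN}. Let $r^*_C(x)$ be the supremum of the $r$ such that $\varphi(B(x,r))$ lies within distance $C$ of some $F\in\mathcal{F}$. By Lemma \ref{near}, it suffices to prove the volume bound for $r_C^*$. Put $s=n-2+\eta$.

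\smallskip
\noindent\textit{Claim. There are $C$ and $\theta>0$ such that, for every ball $B(y,t)$, we have $r_C^*\geq\theta t$ on $B(y,t)$ outside finitely many balls $B(y_i,t_i)$ with $\theta t\leq t_i\leq t/2$ and $\sum t_i^s\leq t^s$.}
\smallskip

Suppose this fails for $C=j$ and $\theta=1/j$ on a ball $B(x_j,r_j)$. If the amplitudes $\Lambda(x_j,r_j)$ are bounded along a subsequence, then by \eqref{doubling} so is $\varphi$ on $B(x_j,2r_j)$, and no balls are needed. Otherwise pass to a limit $v$ as in Lemma \ref{compact}. The compact set $S(v)\cap\overline{B_1}$ has zero $\mathcal{H}^s$-measure. So it is covered by finitely many open balls, of radii $t_i\leq\frac12$ with $\sum t_i^s\leq1$. The rest of $\overline{B_1}$ is covered by finitely many balls from Lemma \ref{clean}. After rescaling, this contradicts the choice of $B(x_j,r_j)$ for large $j$, and proves the Claim.

Now start with $B(y,t)$, and repeatedly replace each ball of radius greater than $\tau$ by the balls given by the Claim. We end with balls of radii $t_i\leq\tau$, with $\sum t_i^s\leq t^s$, outside which $r^*_C\geq\theta\tau$. Their total volume is at most $C_n\tau^{n-s}t^s$. This proves (M2).
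\end{proof}

\subsubsection{Symmetric spaces}
The cone $\mathcal{C}$ over the Tits boundary of a symmetric space is a Euclidean building, whose apartments correspond to the flats. The map $f:\mathcal{C}\to Y$ is $1$-Lipschitz. On the apartment corresponding to $F$, identified with $\fa$, it is within distance $d(o,F(0))$ of $F$.

\begin{defn}[Tame map]\label{tame}
Let $v:\R^n\to\mathcal{C}$ be locally Lipschitz and homogeneous of degree $\alpha\geq1$, with some value in an open chamber. Given a finite set of apartments, let $\rho(x)\geq0$ be the supremum of the radii of balls about $x$ on which $v$ is a harmonic map into one of them. We call $v$ \emph{tame} if, for some such set,
\[
|\{\rho<\tau\}\cap B(y,t)|\leq C\,t^{n-2}\tau^2\qquad\text{for all }y\text{ and }0<\tau\leq t.
\]
\end{defn}

For a tame map, $w=f\circ v$ is a model map satisfying (B). Indeed, $r_C\geq\rho$ for large $C$. The cone $S=\{\rho=0\}\cup\{0\}$ has locally finite $\mathcal{H}^{n-2}$-measure, because $\rho$ is $1$-Lipschitz. In (M3) we take $\Lambda_j=R_j^\alpha$ and $p_j=\Lambda_jp$, where $p$ represents $v$ in an apartment. These maps $p$ are non-degenerate, by homogeneity, analyticity and the connectedness of $\R^n\setminus S$.

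\smallskip
\noindent\textit{Examples.} Suppose that $v$ is a harmonic map into an apartment near every non-zero point. Then finitely many apartments give $\rho(x)\geq c|x|$, and the volume bound is automatic.

(i) Let $c$ be a closed local geodesic of the Tits boundary that meets an open chamber, parametrized at constant speed. Its length is $2\pi\alpha$ with $\alpha\geq1$. The map $v(re^{i\theta})=r^\alpha c(\theta)$ is locally $z\mapsto z^\alpha$ in a plane of an apartment, so it is tame.

(ii) Let $p:\R^n\to\fa$ be a homogeneous harmonic polynomial that is transverse, away from $0$, to every intersection of walls. Assign a chamber of $\mathcal{C}$ to each component of the set where $p$ is regular. Require that two components separated by a wall receive distinct chambers sharing the panel of that type. Let $v(x)$ be the point of type $p(x)^+$ in the assigned chamber. Galleries of reduced type are minimal, so the chambers assigned near any non-zero point lie in one apartment. Hence $v$ is tame. These assignments are an analogue, in any dimension, of Stokes data.

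\subsection{The Dirichlet problem}

For the rest of this section $w$ is a model map. Let $\mathcal{P}_R$ denote the Poisson integral on $B_R$.

\begin{prop}\label{dirichlet}
There is a non-decreasing function $E(R)\geq1$, with $E(R)=R^{o(1)}$, that has the following property. If $R\geq1$, and $u$ is harmonic on $B_R$ and continuous on its closure, then $D=d(u,w)$ satisfies
\[
D\leq\mathcal{P}_R\big(D|_{\partial B_R}\big)+E(R)\qquad\text{on }B_R .
\]
\end{prop}

\begin{proof}
Fix $\eta$, take $C$ from (M2), and put $r=\min(r_C,R)$. Constant maps are harmonic, so (M1) gives $r\geq r_0:=(2R)^{-b}$ on $B_R$, with $b$ independent of $\eta$. Let $\Psi\geq0$ solve
\[
\Delta\Psi=-r^{-2}\ \text{ in }B_R,\qquad\Psi=0\ \text{ on }\partial B_R .
\]
Summing (M2) over dyadic values of $\tau$ gives, for $t\leq2R$,
\[
\int_{B(y,t)\cap B_R}r^{-2}\leq C_\eta\min\big(t^{n-2}(R/r_0)^\eta,\ t^nr_0^{-2}\big).
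\]
Split the Green potential into dyadic annuli about its pole. We obtain
\begin{equation}\label{green}
\Psi\leq C_\eta(R/r_0)^\eta\big(1+\log(R/r_0)\big)^2 ,
\end{equation}
where the square is needed only for $n=2$.

Let $H=\mathcal{P}_R(D|_{\partial B_R})$ and $K=60nC$. Let $m$ be the maximum of $D-H-K\Psi$ on $\overline{B_R}$. We claim that $m\leq2C$. We may assume it is attained at an interior point $x$. Choose a harmonic map $u_x$ within distance $C$ of $w$ on a neighborhood of $\overline{B(x,r(x)/2)}$. On $U=B(x,r(x)/2)\cap B_R$ we have $r\leq\frac32r(x)$. Hence
\[
\Phi(y)=d(u(y),u_x(y))-H(y)-K\Psi(y)-\frac{K\,|y-x|^2}{5n\,r(x)^2}
\]
is subharmonic on $U$. Now $\Phi(x)\geq m-C$, whereas $\Phi\leq m+C-3C$ on the part of $\partial U$ where $|y-x|=r(x)/2$. So $\Phi$ attains its maximum on $\partial B_R$, where $\Phi\leq C$. This proves the claim.

Thus $D\leq H+K\Psi+2C$. Since $\eta$ is arbitrary, \eqref{green} completes the proof.
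\end{proof}

\subsection{Linearizing the error}

\begin{lem}\label{linear}
Let $R_j$ and $(S,\nu)$ be as in {\rm(M3)}. Let $u_j$ be harmonic on $B_{R_j}$ with $D_j=d(u_j,w)\leq M_j$, where $M_j\to\infty$ and $M_j\leq\sqrt{R_j}$. Along a subsequence, there is a harmonic section $h$ of $\V$ over $B_1\setminus S$ such that
\[
\frac{D_j(R_jx)}{M_j}\to|h(x)|,\qquad\frac{\kappa(u_j(R_jx))-\kappa(w(R_jx))}{M_j}\to h(x).
\]
The first limit is locally uniform on $B_1\setminus S$, and the second on the subset where $\nu$ is regular.
\end{lem}

\begin{proof}
Apply Lemma \ref{flat} on countably many balls, contained in charts, that cover $B_1\setminus S$. Along a subsequence, each of them carries a harmonic map $h_B$ to $\fa$ with
\[
d\big(u_j(R_jx),\,F(p_j(x)+M_jh_B(x))\big)=o(M_j).
\]
This gives the first limit. Suppose $\nu(x)=\sigma p(x)$ is regular, with $\sigma\in W$. Then \eqref{kappa} shows that the second limit is $\sigma h_B(x)$. That limit does not depend on the chart, so the $h_B$ form a section of $\V$.
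\end{proof}

A harmonic section satisfies $\Delta|h|^2=2|\nabla h|^2$. Since $B_1\setminus S$ is connected, $h$ is parallel if $|h|$ attains its supremum there. As $S$ is a cone, $h$ then extends to a parallel section over $\R^n\setminus S$.

\subsection{Convergence when there is no parallel section}

\begin{lem}\label{decay}
Assume {\rm(A)}. There are $\theta<1$ and $\Theta$ with the following property. If $u$ is harmonic on $B_R$ with $d(u,w)\leq M$, and $\Theta E(R)\leq M\leq\sqrt R$, then $d(u,w)\leq\theta M$ on $B_{R/2}$.
\end{lem}

\begin{proof}
Otherwise there are $u_j,R_j,M_j$ as in Lemma \ref{linear}, with $E(R_j)/M_j\to0$ and $\sup_{B_{R_j/2}}D_j/M_j\to1$. The limiting section satisfies $|h|\leq1$, and hence $|h|<1$ by (A). The set $S$ meets $\partial B_{3/4}$ in a null set. So Proposition \ref{dirichlet} and dominated convergence give
\[
\limsup_j\,\sup_{B_{R_j/2}}D_j/M_j\leq\sup_{B_{1/2}}\mathcal{P}_{3/4}(|h|)<1,
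\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} under {\rm(A)}]
Let $u_J$ be the harmonic map on $B_{2^J}$ that equals $w$ on the boundary. By Proposition \ref{dirichlet}, $d(u_J,w)\leq E(2^J)$. Take any $\epsilon\in(0,\frac12)$ with $2^{-\epsilon}\geq\theta$, and choose $j_0$ so that $\Theta E(2^j)\leq2^{\epsilon j}$ for $j\geq j_0$. By Lemma \ref{decay} and downward induction,
\[
d(u_J,w)\leq2^{\epsilon j}\quad\text{on }B_{2^j},\qquad j_0\leq j\leq J.
\]
By (H3), a subsequence of $u_J$ converges to a harmonic map on $\R^n$. The limit satisfies these bounds for every small $\epsilon$.
\end{proof}

\subsection{Convergence when there are parallel sections}

Now assume (B). Let $V_0\subset\fa$ be the space of values at $x_0$ of the parallel sections of $\V$. By \S3.5 we may assume $V_0\neq0$. The bundle splits orthogonally as $\V=V_0\oplus\V_1$, where $\V_1$ has no non-zero parallel section. We measure the parallel part of the error at radius $\rho$ by
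\[
\mu_u(\rho)=\text{the orthogonal projection to $V_0$ of }\ \kappa(u(\rho x_0))-\kappa(w(\rho x_0)).
\]

\begin{lem}\label{step}
For each $\delta>0$ there is $A_*>3$, and for each $A\geq A_*$ there is $\Theta(A)\geq1$, with the following property. Let $u$ be harmonic on $B_R$ with $d(u,w)\leq M$, where $\Theta(A)E(R)\leq M\leq\sqrt R$. Then for all $\rho,\rho'\in[R/A,R/A_*]$,
\[
|\mu_u(\rho)-\mu_u(\rho')|\leq\delta M,\qquad\sup_{B_\rho}d(u,w)\leq|\mu_u(\rho)|+\delta M .
\]
\end{lem}

\begin{proof}
Let $h=h_0+h_1$ be a harmonic section of $V_0\oplus\V_1$ over $B_1\setminus S$ with $|h|\leq1$. The set $S$ is removable, so $h_0$ is harmonic and $|h_1|$ is subharmonic on $B_1$. In particular $|h_0(x)-h_0(0)|\leq C|x|$.

There is $\theta<1$, independent of $h$, with $\sup_{B_{1/2}}|h_1|\leq\theta\sup_{B_1}|h_1|$. Otherwise, by the mean value inequality, some sequence of harmonic sections of $\V_1$ of norm at most $1$ would converge to one of norm $1$ on an open set. That limit would be parallel. Since $S$ is a cone, the inequality can be iterated. So we can choose $A_*$, independent of $h$, such that
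\begin{equation}\label{osc}
|h-h_0(0)|\leq\delta/3\quad\text{on }B_{3/A_*}\setminus S .
\end{equation}

Suppose the lemma fails for some $A$. We get $u_j,R_j,M_j$ as in Lemma \ref{linear}, with $E(R_j)/M_j\to0$ and a limiting section $h$. Uniformly for $t\in[1/A,1/A_*]$ we have $\mu_{u_j}(tR_j)/M_j\to h_0(tx_0)$, which is within $\delta/3$ of $h_0(0)$. By \eqref{osc}, and Proposition \ref{dirichlet} on the ball of radius $2R_j/A_*$,
\[
\limsup_j\,\sup_{B_{R_j/A_*}}D_j/M_j\leq|h_0(0)|+\delta/3 .
\]
So both inequalities hold for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist} under {\rm(B)}]
\textit{Step 1: the scales.} Fix a non-zero smooth function $\beta:\partial B_1\to[0,1]$ supported in $B_*$. Let $\hat\beta=\mathcal{P}_1\beta$ and $a_0=\inf_{B_{1/2}}\hat\beta>0$. Put $L=4/a_0\geq4$, and apply Lemma \ref{step} with $\delta=1/(8L)$. Set
\[
M_j=L^j,\qquad R_j=A_1A_2\cdots A_j ,
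\]
where $A_j\geq\max(A_*,L^2)$ is non-decreasing and tends to infinity so slowly that
\[
\Theta(A_j^2)\,E(R_j)/M_j\to0 .
\]
This is possible because $R_j\leq A_j^j$, and $E(A^j)/L^j\to0$ for each fixed $A$. Note that $M_j\leq\sqrt{R_j}$ and $M_j=R_{j-1}^{o(1)}$. For all $j$ beyond some $j_0$, Lemma \ref{step} applies with $(R,M)=(R_j,M_j)$ to the three radii $R_j/A_*$, $R_{j-1}$ and $R_{j-2}$.

\smallskip
\textit{Step 2: a family of boundary values.} Let $J\to\infty$ along a subsequence given by (M3). Let $F$ and $p_J$ be the data of the chart $B_*$, normalized so that $p=\nu$. Choose a cutoff function $\chi$ supported in $B_*$ and equal to $1$ near the support of $\beta$. Put
\[
U_J=\{c\in V_0:|c|<M_J/2\}.
\]
For $c\in\overline{U_J}$, let $u^c$ be the harmonic map on $B_{R_J}$ with the following boundary values. At $R_Jx$, its value lies a fraction $\chi(x)$ of the way along the geodesic from $w(R_Jx)$ to $F(p_J(x)+\beta(x)c)$. By (H1), $u^c$ depends continuously on $c$. By Proposition \ref{dirichlet}, for large $J$,
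\begin{equation}\label{top}
d(u^c,w)(R_Jx)\leq\hat\beta(x)|c|+C+E(R_J)\leq M_J .
\end{equation}

We claim that, uniformly in $c$,
\begin{equation}\label{control}
\mu_{u^c}(R_J/A_*)=ac+o(M_J),\qquad\text{where }a=\hat\beta(x_0/A_*)\geq a_0 .
\end{equation}
Consider a sequence with $c_J/M_J\to c_\infty$, and let $h$ be a limiting section from Lemma \ref{linear}. By \eqref{top}, $h$ tends to $0$ at the points of $\partial B_1$ where $\beta=0$. For $y$ in the support of $\beta$, the functions
\[
x\mapsto M_J^{-1}\,d\big(u^{c_J}(R_Jx),\,F(p_J(x)+\beta(y)c_J)\big)
\]
are subharmonic and uniformly bounded on $B_*\cap B_1$. On $\partial B_1$ near $y$ they are at most $|\beta(x)-\beta(y)|$. By the maximum principle, $h(x)\to\beta(y)c_\infty$ as $x\to y$. So the harmonic function $h_0$ has boundary values $\beta c_\infty$, that is, $h_0=\hat\beta c_\infty$. This proves \eqref{control}.

\smallskip
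\textit{Step 3: the degree argument.} Fix a large $J$, and write $\mu_j(c)=\mu_{u^c}(R_j)$. We construct open sets $U_J\supset U_{J-1}\supset\dots\supset U_{j_0}$ such that
\begin{itemize}
\item[$(1_j)$] $d(u^c,w)\leq M_j$ on $B_{R_j}$ for all $c\in\overline{U_j}$;
\item[$(2_j)$] $|\mu_{j-1}|>M_{j-1}/2$ on $\partial U_j$, and the Brouwer degree $\deg(\mu_{j-1},U_j,0)$ is $1$.
\end{itemize}
Property $(1_J)$ is \eqref{top}. By \eqref{control} and Lemma \ref{step},
\[
|\mu_{J-1}(c)-ac|\leq2\delta M_J=M_{J-1}/4 .
\]
Since $|ac|\geq2M_{J-1}$ on $\partial U_J$, this gives $(2_J)$.

Given $U_j$ with $j>j_0$, let
\[
U_{j-1}=\{c\in U_j:|\mu_{j-1}(c)|<M_{j-1}/2\}.
\]
By $(2_j)$ we have $|\mu_{j-1}|=M_{j-1}/2$ on $\partial U_{j-1}$, and by excision $\deg(\mu_{j-1},U_{j-1},0)=1$. For $c\in\overline{U_{j-1}}$, property $(1_j)$ and Lemma \ref{step} give
\[
\sup_{B_{R_{j-1}}}d(u^c,w)\leq\tfrac12M_{j-1}+\tfrac18M_{j-1},\qquad|\mu_{j-2}(c)-\mu_{j-1}(c)|\leq\tfrac18M_{j-1}.
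\]
The first inequality implies $(1_{j-1})$. The second shows that $\mu_{j-2}$ has the same degree as $\mu_{j-1}$, and that $|\mu_{j-2}|\geq\frac38M_{j-1}>\frac12M_{j-2}$ on $\partial U_{j-1}$. This is $(2_{j-1})$.

In particular $U_{j_0}$ is not empty. Any of its points gives a harmonic map $u_J$ with $d(u_J,w)\leq M_j$ on $B_{R_j}$ for $j_0\leq j\leq J$. Let $J\to\infty$ and apply (H3). Since $M_j=R_{j-1}^{o(1)}$, the limit is asymptotic to $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(i),(ii)} and of Theorems \ref{main0} and \ref{higher}]
For (i), apply Proposition \ref{ismodel} and Theorem \ref{exist} with $\varphi=v$. The limit set and the admissibility of $u$ are given by Remark (i) of \S\ref{poly}. For (ii), apply them with $\varphi=u$ and the target $T_k$. This gives a harmonic map $v$ asymptotic to $g\circ u$, which has the same tangent maps as $u$. Hence $v$ is admissible and onto, and $f\circ v$ is asymptotic to $u$.

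Theorem \ref{main0} follows from (i) and Proposition \ref{tangent}. Theorem \ref{higher} follows from Theorem \ref{exist} and \S3.2.2.
\end{proof}

\section{Uniqueness and applications}

\subsection{Uniqueness}

Some hypothesis is needed for uniqueness. If $F$ is a geodesic and $p$ is a harmonic polynomial, then the harmonic maps $F\circ(p+c)$, $c\in\R$, are all asymptotic. The next proposition gives Theorem \ref{main}(iii).

\begin{prop}\label{unique}
Let $Y$ be a pinched Hadamard manifold or a star. Let $u:\R^n\to Y$ be a non-constant harmonic map of polynomial growth with no orientable tangent map. Then any harmonic map $u'$ asymptotic to $u$ equals $u$.
\end{prop}

\begin{proof}
By Proposition \ref{ismodel}, $u$ is itself a model map satisfying (A). By (H1) we may take $E\equiv1$ for it. Let $m(R)=\sup_{B_R}d(u,u')$, so that $m(R)\leq R^{o(1)}$. If $m$ were unbounded, Lemma \ref{decay} would give $m(R/2)\leq\theta m(R)$ for all large $R$, and $m$ would grow at least like a power of $R$. So $m_\infty=\sup d(u,u')$ is finite.

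Take $R_j$ as in (M3). In each chart, Lemma \ref{flat} applies to both $u(R_j\,\cdot)$ and $u'(R_j\,\cdot)$, with $M_j$ constant. Their distances to $F$ tend to $0$, and $(\pi_Fu'-\pi_Fu)(R_j\,\cdot)$ subconverges to a harmonic function $h_B$. Thus $d(u,u')(R_j\,\cdot)\to|h_B|$.

The function $d(o,F(t))-|t|$ has finite limits as $t\to\pm\infty$. So where $p\neq0$, the function $\mathrm{sign}(p)\,h_B$ is the limit of $(\kappa\circ u'-\kappa\circ u)(R_j\,\cdot)$. Hence the $h_B$ form a harmonic section $h$ of $\V$.

The averages of $d(u,u')$ over $B_{R_j}$ tend to $m_\infty$, so $|h|\equiv m_\infty$ on $B_1\setminus S$. Therefore $h$ is parallel, and $m_\infty=0$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

Part (a) follows from Theorem \ref{main0} and Proposition \ref{tangent}.

\smallskip
For (b), let $\Pi_0$ be a regular polytope of the same combinatorial type as $\Pi$, and let $v$ be the map constructed from it in \S\ref{stars}. Take $o\in\Pi$, and let $u$ be given by Theorem \ref{main0} for the corresponding vertices of $\Pi$. The image of $u$ lies in $\Pi$. For each facet, the hyperbolic sine $s$ of the distance from $u$ to its hyperplane satisfies $\Delta s=|du|^2s$. Since $s\geq0$ and $s\not\equiv0$, we have $s>0$. So the image lies in the interior of $\Pi$.

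Let $Q$ be a facet of $\Pi$, and let $Q_0\subset\partial B_1$ be the radial projection of the corresponding facet of $\Pi_0$. The vertices of a regular polytope nearest to a point of a facet belong to that facet. So for some $\sigma\in(0,1)$, the balls $B(Rx,\sigma R)$ with $x\in Q_0$ meet only those cones $\Gamma_i$ that correspond to vertices of $Q$.

On such a ball, $d(u,Q)=O(R^\epsilon)$. At the points where $|v|\geq\sqrt R$, the map $u$ lies deep in a cusp of $\Pi$ at a vertex of $Q$, and $d(u,Q)$ is uniformly $o(1)$. By the Harnack inequality, on the unit sphere $|v|$ is bounded below by a multiple of a power of the distance to the walls. So the remaining points fill a fraction $O(R^{-c})$ of the ball, for some $c>0$. Taking $\epsilon<c$, the mean value inequality gives
\[
\sup_{x\in Q_0}d(u(Rx),Q)\to0\qquad\text{as }R\to\infty .
\]

Thus $u$ is proper as a map to the interior of $\Pi$. In the Klein model, choose a homeomorphism from $\partial B_1$ to the boundary of $\Pi$ that carries each $Q_0$ onto the closure of $Q$. For large $R$, the linear homotopy from it to $u(R\,\cdot)$ misses any given interior point. So $u$ has degree $\pm1$, and is onto.

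\smallskip
For (c) we use two known facts \cite{ST, OV}. A homogeneous harmonic map to a star cannot have degree in $(1,\frac32)$, and one of degree $\frac32$ is invariant under translation by a subspace of codimension two. So a non-constant $u$ as in (c) has order $1$ or $\frac32$.

If the order is $1$, then the tangent maps are linear and $k=2$. By Proposition \ref{tangent}, $u$ maps into a geodesic. It is then a harmonic function of subquadratic growth, hence affine.

If the order is $\frac32$, let $v$ correspond to $u$ under Theorem \ref{main}. The set $S(v)$ is not empty, since otherwise $|v|$ would be the absolute value of a harmonic polynomial. At a point $x\in S(v)$ we have $\frac32\leq N(x,0^+)\leq N(x,\infty)\leq\frac32$. So $v$ is homogeneous about $x$, and is invariant under translation by a subspace of codimension two. The translates of $u$ by that subspace are asymptotic to $u$. By Proposition \ref{unique}, they equal $u$. \qed

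\begin{thebibliography}{BTWW13}

\bibitem[BTWW13]{BTWW} H.~Berestycki, S.~Terracini, K.~Wang and J.~Wei, \emph{On entire solutions of an elliptic system modeling phase separations}, Adv. Math. 243 (2013).

\bibitem[BB04]{BB} O.~Biquard and P.~Boalch, \emph{Wild non-abelian Hodge theory on curves}, Compos. Math. 140 (2004).

\bibitem[Bow95]{Bowditch} B.~H.~Bowditch, \emph{Geometrical finiteness with variable negative curvature}, Duke Math. J. 77 (1995).

\bibitem[CN13]{CN} J.~Cheeger and A.~Naber, \emph{Quantitative stratification and the regularity of harmonic maps and minimal currents}, Comm. Pure Appl. Math. 66 (2013).

\bibitem[DDW98]{DDW} G.~Daskalopoulos, S.~Dostoglou and R.~Wentworth, \emph{Character varieties and harmonic maps to $\R$-trees}, Math. Res. Lett. 5 (1998).

\bibitem[GS92]{GS} M.~Gromov and R.~Schoen, \emph{Harmonic maps into singular spaces and $p$-adic superrigidity for lattices in groups of rank one}, Publ. Math. IH\'ES 76 (1992).

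\bibitem[Gup21]{Gupta} S.~Gupta, \emph{Harmonic maps and wild Teichm\"uller spaces}, J. Topol. Anal. 13 (2021).

\bibitem[GuS24]{GuptaSau} S.~Gupta and G.~Sau, \emph{On harmonic maps from the complex plane to hyperbolic 3-space}, arXiv:2404.06354.

\bibitem[HTTW95]{HTTW} Z.-C.~Han, L.-F.~Tam, A.~Treibergs and T.~Wan, \emph{Harmonic maps from the complex plane into surfaces with nonpositive curvature}, Comm. Anal. Geom. 3 (1995).

\bibitem[KS93]{KS1} N.~Korevaar and R.~Schoen, \emph{Sobolev spaces and harmonic maps for metric space targets}, Comm. Anal. Geom. 1 (1993).

\bibitem[KS97]{KS2} N.~Korevaar and R.~Schoen, \emph{Global existence theorems for harmonic maps to non-locally compact spaces}, Comm. Anal. Geom. 5 (1997).

\bibitem[LW98]{LiWang} P.~Li and J.~Wang, \emph{Convex hull properties of harmonic maps}, J. Differential Geom. 48 (1998).

\bibitem[LLX26]{LLX} Q.~Li, J.~Liu and Y.~Xu, \emph{Harmonic maps from punctured Riemann surfaces to the hyperbolic plane with prescribed Scherk asymptotics}, arXiv:2609.18297.

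\bibitem[OV24]{OV} R.~Ognibene and B.~Velichkov, \emph{Structure of the free interfaces near triple junction singularities in harmonic maps and optimal partition problems}, preprint, 2024.

\bibitem[Sab99]{Sabbah} C.~Sabbah, \emph{Harmonic metrics and connections with irregular singularities}, Ann. Inst. Fourier 49 (1999).

\bibitem[Ser94]{Serb} T.~Serbinowski, \emph{Boundary regularity of harmonic maps to nonpositively curved metric spaces}, Comm. Anal. Geom. 2 (1994).

\bibitem[ST15]{ST} N.~Soave and S.~Terracini, \emph{Liouville theorems and 1-dimensional symmetry for solutions of an elliptic system modelling phase separation}, Adv. Math. 279 (2015).

\bibitem[SZ16]{SZ} N.~Soave and A.~Zilio, \emph{Multidimensional entire solutions for an elliptic system modelling phase separation}, Anal. PDE 9 (2016).

\bibitem[TW20]{TW} C.~H.~Taubes and Y.~Wu, \emph{Examples of singularity models for $\mathbb{Z}/2$ harmonic 1-forms and spinors in dimension 3}, arXiv:2001.00227.

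\bibitem[Wol95]{Wolf} M.~Wolf, \emph{Harmonic maps from surfaces to $\R$-trees}, Math. Z. 218 (1995).

\end{thebibliography}

\end{document}
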